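\documentclass[oneside,reqno,12pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\renewcommand{\AA}{\mathbb{A}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\va}{\mathbf{a}}
\newcommand{\vb}{\mathbf{e}}
\newcommand{\vf}{\mathbf{f}}
\newcommand{\vq}{\mathbf{q}}
\newcommand{\vr}{\mathbf{r}}
\newcommand{\vs}{\mathbf{s}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ve}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[The number of $p$-adic algebraic approximations]{On the number of approximations to $p$-adic numbers by $p$-adic algebraic numbers}
\author{Claude}
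\date{Autonomous unpublished manuscript}
\maketitle

\section{\bf Introduction}

Fix a prime $p$ and an integer $n\ge1$, and put $d=n+1$. We write $\mu$ for the Haar measure on $\QQ_p$ with $\mu(\ZZ_p)=1$, and $\AA_{p,n}$ for the set of elements of $\QQ_p$ that are algebraic of degree exactly $n$. The height $H(P)$ of $P\in\ZZ[x]$ is the largest absolute value of its coefficients, and $H(\alpha)$ is the height of the minimal polynomial of $\alpha$ over $\ZZ$. The real and $p$-adic maximum norms are $\|\cdot\|$ and $\|\cdot\|_p$. The symbols $\ll$ and $\asymp$ have their usual meaning.

Given $\Psi:\NN\to(0,\infty)$, we study the inequality
\begin{equation}\label{eP}
|P(\omega)|_p<H(P)^{-n}\Psi(H(P))
\end{equation}
in non-zero $P\in\ZZ[x]$ of degree at most $n$, and the inequality
\begin{equation}\label{eA}
|\omega-\alpha|_p<H(\alpha)^{-n}\Psi(H(\alpha))
\end{equation}
in $\alpha\in\AA_{p,n}$. In 2005 Beresnevich, Bernik and Kovalevskaya \cite{BBK} proved that, for decreasing $\Psi$, each of them has infinitely many solutions for almost no or almost all $\omega$ according as $\sum\Psi(h)$ converges or diverges. For (\ref{eP}), Budarina and Dickinson \cite{BD} removed monotonicity from the convergence case. Mohammadi and Salehi Golsefidy \cite{MS} extended the zero--full law to non-degenerate analytic manifolds, and Datta and Ghosh \cite{DG} obtained inhomogeneous versions.

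These results do not count the solutions, and their divergence parts need monotonicity. Asymptotic formulae are known for independent variables, by Schmidt \cite{Sch} in the real case and by Han \cite{Han} in the $S$-arithmetic case, but the second moment computations behind them are not available on a curve. Here we count the solutions of (\ref{eP}) and (\ref{eA}), and determine the best error term for (\ref{eP}).

Call $\Psi$ \emph{admissible} if it is bounded and $h^{-n}\Psi(h)$ is non-increasing. Every decreasing $\Psi$ is admissible. Let $m(h)$ be the least integer with $p^{-m(h)}<h^{-n}\Psi(h)$, and put
$$
V(T)=\sum_{h\le T}h^np^{-m(h)}\asymp\sum_{h\le T}\Psi(h).
$$
For a non-decreasing function $g:[1,\infty)\to(0,\infty)$ put
$$
E_g(x)=\big((x+3)\log(x+3)\,g(\log(x+3))\big)^{1/2},
$$
and consider the series
\begin{equation}\label{eg}
\sum_{s=1}^\infty\frac1{s\,g(s)}.
\end{equation}
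The implied constants in the theorems may depend on everything except $T$.

\begin{theorem}\label{T1}
Let $\Psi$ be admissible and let\/ {\rm(\ref{eg})} converge. For almost all $\omega\in\QQ_p$ the number $N(\omega,T)$ of solutions of\/ {\rm(\ref{eP})} with $H(P)\le T$ satisfies
$$
N(\omega,T)=\frac{2^{n+1}(n+1)}{\max(1,|\omega|_p)^n}\,V(T)+O\big(E_g(V(T))\big).
$$
\end{theorem}

\begin{theorem}\label{T2}
Let $n\ge2$, let $\Psi$ be admissible and let\/ {\rm(\ref{eg})} converge. For almost all $\omega\in\QQ_p$ the number of solutions of\/ {\rm(\ref{eA})} with $H(\alpha)\le T$ is
$$
\frac{2^n(n+1)}{\zeta(n+1)}\cdot\frac{p}{p+1}\cdot\frac{V(T)}{\max(1,|\omega|_p)^2}+O\big(E_g(V(T))\big).
$$
\end{theorem}

These formulae contain both the convergence and the divergence case. When $V\to\infty$, the error is for instance $O\big((V\log V)^{1/2}(\log\log V)^{1/2+\ve}\big)$. The condition on $g$ is necessary, so $\ve$ cannot be dropped in Theorem~\ref{T1}.

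\begin{theorem}\label{T3}
If\/ {\rm(\ref{eg})} diverges, then there is a non-increasing $\Psi$ such that for almost all $\omega\in\ZZ_p$
$$
\limsup_{T\to\infty}\frac{|N(\omega,T)-2^{n+1}(n+1)V(T)|}{E_g(V(T))}=\infty.
$$
\end{theorem}

Theorem~\ref{T1} is the case $\vf(x)=(1,x,\dots,x^n)$ of a result on manifolds.

\begin{theorem}\label{T4}
Let $\vf=(1,f_1,\dots,f_n)$ be analytic on an open subset of\/ $\QQ_p^r$, with components linearly independent over $\QQ_p$ on every non-empty open subset. Let $\Psi$ be admissible and let\/ {\rm(\ref{eg})} converge. For almost all $x$ the number of $\va\in\ZZ^d$ with $0<\|\va\|\le T$ and $|\va\cdot\vf(x)|_p<\|\va\|^{-n}\Psi(\|\va\|)$ is
$$
2^dd\,\|\vf(x)\|_p^{-1}V(T)+O\big(E_g(V(T))\big).
$$
\end{theorem}

Finally, we prove a divergence statement with no regularity assumption.

\begin{theorem}\label{T5}
Let $n\ge2$ and let $\Psi$ be arbitrary. If $\sum\Psi(h)^\sigma=\infty$ for some $\sigma>2$, then\/ {\rm(\ref{eP})} has infinitely many solutions for almost all $\omega\in\QQ_p$.
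\end{theorem}

One expects Theorem~\ref{T5} to hold with $\sigma=1$. We have not been able to prove this.

We write the error in the counting problem as a sum of martingales, in the spirit of Gordin \cite{Gor}. Their increments are lattice point discrepancies, which we bound through dyadic boxes in the dual lattice, as in Skriganov \cite{Skr}. This leaves only first moments to estimate. For these we linearize on small discs outside an exceptional set, as Beresnevich and Yang \cite{BY} do for rational points near real manifolds. The exceptional set is controlled by a theorem of Kleinbock and Tomanov \cite{KT}.

\section{\bf Reduction of Theorems~\ref{T1}, \ref{T3} and \ref{T4}}

A \emph{disc of level $j$} is a coset of $p^j\ZZ_p$ in $\ZZ_p$. A function \emph{has level $j$} if it is constant on such discs. We denote the normalized measure on a disc $D$ by $\mu_D$ and the mean over $D$ by $\EE_D$.

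\begin{definition}
A \emph{system} consists of the following data: a subgroup $\Gamma\subset\ZZ^d$ of index $p^b$, with closure $\Gamma_p$ in $\ZZ_p^d$; an injective $\ZZ_p$-linear map $\va\mapsto F_\va$ from $\Gamma_p$ to the power series whose coefficients lie in $\ZZ_p$ and tend to $0$; and linear forms $\theta_2,\dots,\theta_n$ such that
$$
J(\omega):\va\mapsto\big(F_\va(\omega),F'_\va(\omega),\theta_2(\va),\dots,\theta_n(\va)\big)
$$
is an isomorphism $\Gamma_p\to\ZZ_p^d$ for every $\omega\in\ZZ_p$. The \emph{polynomial system} is given by $\Gamma=\ZZ^d$, $F_\va=a_0+\dots+a_nx^n$ and $\theta_i(\va)=a_i$.
\end{definition}

Fix a system. For $j,v\ge0$ the lattice
$$
\Lambda_{j,v}=\Lambda_{j,v}(\omega)=\{\va\in\Gamma:\ |F_\va(\omega)|_p\le p^{-j-v},\ |F'_\va(\omega)|_p\le p^{-v}\}
$$
has determinant $p^{b+j+2v}$. By Taylor's formula it has level $j$ if $v\le j$.

A \emph{box of shape} $\vq\in\ZZ^d$ is a set $B=\prod_i[-t2^{-q_i},t2^{-q_i}]$ with $t>0$. For $\vq\ge\mathbf0$ we write $|\vq|=\sum q_i$. Given a lattice $\Lambda\subset\RR^d$, let $\nu(\Lambda,B)$ be the number of its non-zero points in $B$, and put
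$$
L(\Lambda,B)=\frac{\operatorname{vol}B}{2^d\det\Lambda},\qquad Z(\Lambda,B)=\nu(\Lambda,B)-2^dL(\Lambda,B).
$$
Let $1/\kappa_\vq(\Lambda)$ be the least value of $L(\Lambda,B)$ over the boxes of shape $\vq$ with $\nu(\Lambda,B)>0$. By Minkowski's theorem $\kappa_\vq\ge1$. With $\Lambda^*$ the dual lattice, put $\kappa^*_\vq(\Lambda)=\kappa_{-\vq}(\Lambda^*)$ and $K_\vq=\kappa_\vq+\kappa^*_\vq$. Finally, set
$$
Z_{j,v}(B)=Z(\Lambda_{j,v},B),\qquad Y_{j,v}(B)=Z_{j,v}(B)-Z_{j-1,v+1}(B).
$$
Thus $Y_{j,v}$ is the discrepancy of the set
$$
R_{j,v}=\Lambda_{j,v}\setminus\Lambda_{j-1,v+1}=\{\va\in\Lambda_{j,v}:|F'_\va(\omega)|_p=p^{-v}\}.
$$
For $B=[-t,t]^d$ we write $Z_{j,v}(t)$ and $Y_{j,v}(t)$. The next lemma is proved in Section~\ref{Saux}.

\begin{lemma}\label{LKT}
There is $\beta>0$ such that $\mu\{K_\vr(\Lambda_{j,v})\ge y\}\ll y^{-\beta}$, uniformly in $y>0$ and in
\begin{equation}\label{erange}
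0\le v\le j,\qquad \vr\ge\mathbf0,\qquad 2^{n|\vr|}\le p^j.
\end{equation}
\end{lemma}

Put $\delta=1/(400n)$ and $\eta=\delta/2$. For $j_0\ge1000n$ let $\Omega$ be the set of $\omega\in\ZZ_p$ such that $K_\vr(\Lambda_{j,v})\le p^{\eta j}$ whenever $j\ge j_0$ and (\ref{erange}) holds. For each $j$ there are $O(j^{d+1})$ pairs $(v,\vr)$. Hence $\mu(\Omega)\to1$ as $j_0\to\infty$, and it suffices to work on one such set $\Omega$. Write $\mathcal L(U)=\log(U+20)\log\log(U+20)$.

\begin{proposition}\label{P1}
Given $\Omega$ and $C>0$, there is $j_1$ with the following property. Let $v\ge0$, let $I$ be a finite set of integers $j\ge\max(j_1,3v)$, let $0<t_j\le Cp^{j/n}$, and let $U\ge\sum_{j\in I}t_j^dp^{-j-2v}$. For $X=Z$ or $X=Y$ put
$$
X^*=\max_J\Big|\sum_{j\in I,\ j\le J}X_{j,v}(t_j)\Big|+\max_{j\in I}\sup_{t\le t_j}|X_{j,v}(t)|.
$$
Then $\mu\{\omega\in\Omega:X^*>\lambda\sqrt U\}\ll\lambda^{-2}$ whenever $\lambda^2\ge c_1\mathcal L(U)$. Both $c_1$ and the implied constant depend only on the system.
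\end{proposition}

\begin{proposition}\label{P2}
There is $c_2>0$ such that the following holds for all large $j$. Let $D$ be a disc of level $j-\lfloor j/4\rfloor$ that meets $\Omega$, let $1\le y\le p^{j/10}$, let $B=[-t,t]^d$ and let $L=L(\Lambda_{j,0},B)$. Then
$$
\mu_D\{1+\nu(\Lambda_{j,0},B)\ge c_2L^{1-1/d}y^{1/d}\}\ge c_2/y.
$$
\end{proposition}

Multiplying $\Psi$ by a power of $p$ multiplies $V$ by the same power. This does not affect the error terms, since $g(s)$ may first be replaced by $g(\max(1,s/2))$.

\begin{proof}[Proof of Theorems~\ref{T1} and \ref{T4} modulo Proposition~\ref{P1}]
\emph{Systems.} Let $N(T)$ count the $\va\in\Gamma$ with $0<\|\va\|\le T$ and $|F_\va(\omega)|_p\le p^{-m(\|\va\|)}$. We first show that almost everywhere
\begin{equation}\label{esys}
N(T)=2^dd\,p^{-b}V(T)+O\big(E_g(V(T))\big).
\end{equation}
As $h^np^{-m(h)}$ is bounded, Cauchy's inequality gives $\sum_{h\le T}h^{n-1}p^{-m(h)}\ll V(T)^{1/2}$. So the main term may be replaced by
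$$
V_0(T)=p^{-b}\sum_{h\le T}\big((2h)^d-(2h-2)^d\big)p^{-m(h)}.
$$

Take a large integer $s$ and any $T_*$ with $V(T_*)\le e^{s+1}$. The function $m(h)$ is non-decreasing. For each of its values $m$ on $[1,T_*]$, the $h\le T_*$ with $m(h)=m$ therefore fill an interval $t'_m<h\le t_m$ with integer ends. We have $t_m\ll p^{m/n}$ and
$$
\sum_mt_m^dp^{-m}\le d\sum_{h\le T_*}h^n\sum_{m\ge m(h)}p^{-m}\le U:=2de^{s+1}.
$$
For an integer $T\le T_*$ and $M=m(T)$,
\begin{equation}\label{edec}
N(T)-V_0(T)=\sum_{m<M}Z_{m,0}(t_m)-\sum_{m\le M}Z_{m,0}(t'_m)+Z_{M,0}(T)+O(1).
\end{equation}
Here the terms with index below $j_1$ are omitted, and we may assume $j_1>m(1)$.

Since $\sum_{\sqrt s\le u\le s}1/(ug(u))\gg(\log s)/g(s)$, the convergence of (\ref{eg}) forces $g(s)/\log s\to\infty$. Hence Proposition~\ref{P1} applies with $\lambda^2=sg(s)$. It shows that (\ref{edec}) is $O\big((e^ssg(s))^{1/2}\big)$ for all $T\le T_*$, outside a subset of $\Omega$ of measure $O(1/(sg(s)))$. This is uniform in $T_*$, so it holds for all $T$ with $V(T)\le e^{s+1}$ at once. The measures are summable in $s$, and (\ref{esys}) follows.

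\emph{Curves.} Let $r=1$. Apart from countably many points we have $\vf'(x_0)\ne0$. Then $\vf(x_0)$ and $\vf'(x_0)$ are linearly independent, because their first coordinates are $1$ and $0$. Choose a basis $\vb_0,\dots,\vb_n$ of $\ZZ_p^d$ with $\vb_i\cdot\vf(x_0)=0$ for $i\ge1$ and $\vb_i\cdot\vf'(x_0)=0$ for $i\ge2$. Let $|\vb_1\cdot\vf'(x_0)|_p=p^{-c_0}$. For a large integer $c$ put
$$
F_\va(\omega)=p^{-c-c_0}\,\va\cdot\vf(x_0+p^c\omega),\qquad p^b=p^{c+c_0}\|\vf(x_0)\|_p.
$$
Let $\Gamma_p$ be spanned by $p^b\vb_0,\vb_1,\dots,\vb_n$, and let $\Gamma=\Gamma_p\cap\ZZ^d$. The series attached to these vectors are integral. Modulo $p$ the first is a non-zero constant, the second is a non-zero multiple of $\omega$, and the others vanish. So we have a system, with $\theta_i$ the coordinate along $\vb_i$.

Since $|F_{\vb_0}(\omega)|_p=p^b$, every $\va\in\ZZ^d$ with $|F_\va(\omega)|_p\le1$ lies in $\Gamma$. Thus (\ref{esys}), applied to $p^{c+c_0}\Psi$, gives Theorem~\ref{T4} on $x_0+p^c\ZZ_p$, where $\|\vf\|_p$ is constant.

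\emph{Manifolds.} We use Sprind\v zuk's fibering device \cite{Spr80}. Work near a given point, taken to be $0$. Choose $u\ge2$ such that the components of $\vf$, truncated to degree less than $u$, are linearly independent. Put $\gamma(\tau)=(\tau^{u^r+u^{i-1}})_{1\le i\le r}$. This substitution sends the monomials of degree less than $u$ to distinct powers of $\tau$ with exponents below $u^{r+1}$. It sends all other monomials to powers with exponent at least $u^{r+1}$. So the components of $\vf(\gamma(\tau))$ are linearly independent.

The Wronskian in $\tau$ of $\vf(x+\gamma(\tau))$ is therefore a non-zero power series in $(x,\tau)$, and it vanishes only on a null set. By the case of curves, the formula holds at $x+\gamma(\tau)$ for almost all small $(x,\tau)$. Fubini's theorem now gives it almost everywhere near $0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3} modulo Proposition~\ref{P2}]
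The series (\ref{eg}) still diverges when restricted to the large $s$ with $g(s)\le s$. For each such $s$ in turn, write down the number $\Phi_s=(2^ssg(s))^{1/2}$ exactly $\lceil2^s/\Phi_s\rceil$ times. Call the resulting sequence $L_1,L_2,\dots$ Its partial sums up to the block $s$ are at most $2^{s+2}$. Hence
$$
L_i\ge1,\qquad\sum1/L_i=\infty,\qquad E_g(L_1+\dots+L_i)\ll L_i.
$$
Put $T_0=0$, $\Psi(h)=L_i/T_i$ for $T_{i-1}<h\le T_i$, and $k_i=m(T_i)$. Let the integers $T_i$ grow so fast that $\Psi$ is non-increasing and
$$
k_i\ge2k_{i-1},\qquad iL_i\le p^{k_i/10},\qquad T_{i-1}^d\le p^{k_i/2}.
$$
Then $T_i^dp^{-k_i}\ge L_i/p$ and $V(T_i)-V(T_{i-1})\le L_i$. In particular $E_g(V(T_i))\ll L_i$.

Take the polynomial system, fix $A\ge1$, and consider the event
$$
1+\nu(\Lambda_{k_i,0},[-T_i,T_i]^d)\ge c_2A^{1/d}L_i/p.
$$
It has level $k_i\le k_{i+1}-\lfloor k_{i+1}/4\rfloor$. For large $i$, Proposition~\ref{P2} shows that its probability is at least $c_2/(AL_i)$ on every disc of level $k_i-\lfloor k_i/4\rfloor$ that meets $\Omega$. By L\'evy's conditional Borel--Cantelli lemma it occurs infinitely often almost everywhere on $\Omega$.

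All the polynomials counted in this event solve (\ref{eP}). For large $i$ none has height at most $T_{i-1}$, since that would give $\kappa_{\mathbf0}(\Lambda_{k_i,0})\ge p^{k_i/2}$. So, for large $A$, the error at $T_i$ or at $T_{i-1}$ is $\gg A^{1/d}L_i$ infinitely often. Now let $A\to\infty$.
\end{proof}

\section{\bf Reduction of Theorem~\ref{T2}}

\begin{proof}[Proof of Theorem~\ref{T2} modulo Proposition~\ref{P1}]
Inversion preserves degrees, heights and null sets, and $|\omega^{-1}-\alpha^{-1}|_p=|\omega|_p^{-2}|\omega-\alpha|_p$ for $\alpha$ near $\omega\neq0$. So we may take $\omega\in\Omega$, for the polynomial system. Let $m$ be large, $1\le t\ll p^{m/n}$, $L=t^dp^{-m}$ and $D=\omega+p^m\ZZ_p$.

We claim that a non-zero $P$ of degree at most $n$ and height at most $t$ has a root in $D$ if and only if $P\in R_{m,v}$ for some $v\le m/3$, and that this root is then unique. If $P\in R_{m,v}$, then $p^{-m-v}P(\omega+p^mx)$ is integral and has degree one modulo $p$, so Hensel's lemma applies. Conversely, let $P$ have a root in $D$ and let $|P'(\omega)|_p=p^{-v}$. Taylor's formula gives $P\in\Lambda_{m,w}$ with $w=\min(v,\lfloor m/3\rfloor+1)$. If $w>m/3$, then $\kappa_{\mathbf0}(\Lambda_{m,w})\ge p^{5m/3}t^{-d}\gg p^{m/6}$, which is impossible on $\Omega$. This proves the claim.

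Next we bound the number of these $P$ whose root in $D$ has degree less than $n$. Write $P=P_1P_2$, where $P_1$ is the minimal polynomial of the root. Then $|P_1(\omega)|_p\le p^{-m}$, and $H(P_1)H(P_2)\ll t$ by Gelfond's inequality. By Sprind\v zuk's theorem \cite{Spr69}, for almost all $\omega$ and any $\ve>0$, every non-zero $Q\in\ZZ[x]$ with $\deg Q<n$ and $|Q(\omega)|_p\le p^{-m}$ has $H(Q)\gg p^{m/n-\ve m}$. Applied to differences, this leaves $O(p^{n\ve m})$ choices of $P_1$. It also gives $H(P_2)\ll p^{\ve m}$, and shows that such $P$ exist only if $L\gg p^{m/n-d\ve m}$. For small $\ve$ their number is therefore $O(p^{-m/(4n)}L^{1/2})$.

Let $A_m(t)$ be the number of $\alpha\in\AA_{p,n}\cap D$ with $H(\alpha)\le t$. Each such $\alpha$ corresponds to two primitive polynomials. We have $\sum_{v\ge0}(1-1/p)p^{-2v}=p/(p+1)$, and the terms with $v>m/3$ contribute $O(p^{-2m/3})$. Inversion with the M\"obius function $\mathfrak m$ now gives
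$$
2A_m(t)=\frac{p\,2^dL}{(p+1)\zeta(d)}+\sum_{u\ge1}\mathfrak m(u)\sum_{v\le m/3}Y_{m,v}(t/u)+O_\omega\big(p^{-m/(4n)}L^{1/2}\big).
$$

We repeat the proof of (\ref{esys}) with this formula. The last terms add up to $O_\omega(\sqrt U)$. For each pair $(u,v)$, Proposition~\ref{P1} applies to the numbers $t_m/u$ with $m\ge\max(j_1,3v)$, and likewise to $t'_m/u$, with $U_{u,v}=Uu^{-d}p^{-2v}$ in place of $U$. Let $Y^*_{u,v}$ be the corresponding maximal function. Integrating the tail bound, we obtain
$$
\int_\Omega\max\big(0,\,Y^*_{u,v}-\lambda U_{u,v}^{1/2}\big)\,d\mu\ll U_{u,v}^{1/2}/\lambda\qquad(\lambda^2\ge c_1\mathcal L(U)).
$$
As $d\ge3$, we have $\sum U_{u,v}^{1/2}=c\sqrt U$ with $c<\infty$. By Markov's inequality, $\sum Y^*_{u,v}\le2c\lambda\sqrt U$ outside a subset of $\Omega$ of measure $O(\lambda^{-2})$. This is the estimate that was used for (\ref{edec}), and the proof ends as before.
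\end{proof}

\section{\bf Reduction of Theorem~\ref{T5}}

\begin{proposition}\label{P3}
Let $n\ge2$ and $\ve>0$. There is $M_0$ with the following property. Let $H\ge M_0$ and $l\ge0$ be integers, let $A\subset(H,2H]\cap\ZZ$, and suppose that $p^l\le|A|^{1/2}H^n/M_0$. Then all but a proportion at most $\ve$ of the discs of level $l$ contain a root of an integer polynomial of degree $n$ whose height lies in $A$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{T5} modulo Proposition~\ref{P3}]
By passing to reciprocal polynomials and scaling $\Psi$, we may assume $\omega\in\ZZ_p$. We may also assume $\Psi\le1$. Fix $0<\ve<1$. For $2^s\ge M_0$ put
$$
A_{m,s}=\{h\in(2^s,2^{s+1}]:m(h)=m\},\qquad x_m=\max_s|A_{m,s}|^{1/2}2^{sn}p^{-m}.
$$
On $A_{m,s}$ we have $\Psi(h)\asymp2^{sn}p^{-m}<1$. As $\sigma>2$, summing a geometric series in $s$ gives $\sum_s\sum_{h\in A_{m,s}}\Psi(h)^\sigma\ll x_m^2$. Hence $\sum\min(1,x_m)=\infty$.

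If $x_m>0$, let $l(m)$ be the largest $l\le m$ with $p^l\le p^mx_m/M_0$. Then $l(m)\ge0$ and $\sum p^{l(m)-m}=\infty$. For each value $l$ that occurs, let $m_l$ be the least $m$ with $l(m)=l$, and put $\rho_l=p^{l-m_l}$. The terms with $l(m)=l$ sum to at most $2\rho_l$, so $\sum\rho_l=\infty$.

Apply Proposition~\ref{P3} to a set $A_{m_l,s}$ that attains $x_{m_l}$. In each disc of level $l$ that contains one of the roots it provides, choose one disc of level $m_l$ around such a root. Let $G_l$ be the union of the chosen discs. At every point of $G_l$ there is a solution of (\ref{eP}) with $m(H(P))=m_l$. Also $\mu(G_l)\ge(1-\ve)\rho_l$. For $l<l'$, the two cases $l'\ge m_l$ and $l'<m_l$ give
$$
\mu(G_l\cap G_{l'})\le\rho_l\rho_{l'}+p^{l-l'}\rho_{l'}.
$$
The Kochen--Stone form of the Borel--Cantelli lemma yields $\mu(\limsup G_l)\ge(1-\ve)^2$. Since the $m_l$ are distinct and $\ve$ is arbitrary, the theorem follows.
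\end{proof}

\section{\bf Auxiliary statements}\label{Saux}

From now on implied constants depend only on the system. Given $\Lambda$ and a box $B$ of shape $\vq$, apply the diagonal map that makes $\Lambda$ unimodular and turns $B$ into $[-\tau,\tau]^d$. Then $\tau^d=L$. Let $\lambda_1\le\dots\le\lambda_d$ be the successive minima of the new lattice. By Minkowski's second theorem and Mahler's theorems on reduced bases and dual lattices \cite{Cas},
\begin{equation}\label{egn}
1+\nu\asymp\prod_i\max(1,\tau/\lambda_i),\quad\prod_i\lambda_i\asymp1,\quad\kappa_\vq=\lambda_1^{-d},\quad\kappa^*_\vq\asymp\lambda_d^d.
\end{equation}
In particular $\kappa_\vq^*\ll\kappa_\vq^n$. Put $\phi(x)=x$ for $x\ge1$ and $\phi(x)=0$ otherwise. Put also $\chi_y(x)=y\,\phi(x/y)^{1-1/d}$, so that $\chi_y(x)\le x$.

\begin{lemma}\label{Lcount}
We have $\nu\ll L+(LK_\vq)^{1/2}$. If $L\le1$, then
$$
\nu^2\ll\phi(L\kappa_\vq)+L(\kappa_\vq^*)^{1-1/d}\qquad\text{and}\qquad\nu^2\ll L\kappa^*_\vq+\phi(L\kappa_\vq)^{1-1/d}.
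$$
\end{lemma}

\begin{proof}
We may assume that exactly $k\ge1$ of the minima are at most $\tau$. Then $L\kappa_\vq\ge1$, and (\ref{egn}) gives
$$
\nu\ll(\tau/\lambda_1)^k=(L\kappa_\vq)^{k/d},\qquad\nu\ll\tau^k\lambda_d^{d-k}\asymp\kappa_\vq^*(L/\kappa_\vq^*)^{k/d}.
$$
If $k=d$, then $\nu\ll L$. If $k<d$ or $L\le1$, then $L\ll\kappa^*_\vq$. Use the first bound for $k<d/2$ and the second for $k>d/2$. For $k=d/2$ both $\nu^2\ll L\kappa_\vq$ and $\nu^2\ll L\kappa^*_\vq$ hold.
\end{proof}

\begin{lemma}\label{Ldisc}
Let $\vr\ge\mathbf0$ run over the vectors with $2^{|\vr|}\le\max(1,L)^{2/3}$, and put $y(\vr)=\max(1,2^{-|\vr|}L)$. Then
\begin{equation}\label{edisc}
Z(\Lambda,B)^2\ll L+\sum_\vr2^{-|\vr|/2}\Big(\phi(L\kappa_{\vq+\vr})+L\chi_{y(\vr)}(\kappa^*_{\vq+\vr})\Big).
\end{equation}
In particular,
\begin{equation}\label{ecrude}
Z(\Lambda,B)^2\ll L\sum_\vr2^{-|\vr|/2}K_{\vq+\vr}.
\end{equation}
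\end{lemma}

\begin{proof}
For $L\le1$ this follows from Lemma~\ref{Lcount}. Let $L>1$. After a diagonal map we may assume $\vq=\mathbf0$ and $B=[-1,1]^d$. Put $l=\lfloor\frac23\log_2L\rfloor$ and $\rho=2^{-l-1}$. Let $f^\pm$ be the convolution of the indicator of $(1\pm\rho)B$ with the uniform probability measure on $\rho B$. Then $f^-\le\one_B\le f^+$, $\widehat{f^\pm}(0)=2^d+O(\rho)$, and
$$
|\widehat{f^\pm}(\xi)|\ll\prod_i(1+|\xi_i|)^{-1}(1+\rho|\xi_i|)^{-1}.
$$
Let $n_\vs$ count the non-zero $\xi\in\Lambda^*$ with $|\xi_i|\le2^{s_i}$ for all $i$. Poisson summation gives
$$
|Z|\ll1+\rho L+L\sum_{\vs\ge\mathbf0}2^{-|\vs|}n_\vs\prod_i\min(1,2^{l-s_i}).
$$
If $|\vs|>l$, choose $\mathbf0\le\vr\le\vs$ with $|\vr|=l$. Cutting into cells with sides $2^{r_i}$ shows that $n_\vs\ll2^{|\vs|-l}(1+n_\vr)$. Since $\sum_\vs\prod_i\min(1,2^{l-s_i})=(l+2)^d$, we get
$$
|Z|\ll L^{1/2}+L\sum_{|\vr|\le l}(|\vr|+2)^d2^{-|\vr|}n_\vr.
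$$
By Cauchy's inequality, $Z^2\ll L+L^2\sum_{|\vr|\le l}2^{-3|\vr|/2}n_\vr^2$. The box that defines $n_\vr$ has shape $-\vr$, and its value of $L(\Lambda^*,\cdot)$ is $1/y(\vr)\le1$. The last bound of Lemma~\ref{Lcount}, applied to $\Lambda^*$, gives $y(\vr)n_\vr^2\ll\kappa_\vr+\chi_{y(\vr)}(\kappa^*_\vr)$. This proves (\ref{edisc}).
\end{proof}

\begin{proof}[Proof of Lemma~\ref{LKT}]
A function $f\ge0$ is \emph{$(C,\beta)$-good} if $\mu_D\{f<\ve\sup_Df\}\le C\ve^\beta$ for all discs $D$ and all $\ve>0$. We use the following case of \cite[Theorem~8.3]{KT}. Let $(h_\infty,h_p):\ZZ_p\to\mathrm{GL}_d(\RR)\times\mathrm{GL}_d(\QQ_p)$ be continuous. For $\mathbf w=\va_1\wedge\dots\wedge\va_k$ put $c_{\mathbf w}=\|h_\infty\mathbf w\|\,\|h_p\mathbf w\|_p$. Suppose that $c_{\mathbf w}$ is $(C,\beta)$-good and $\sup c_{\mathbf w}\ge\rho$, where $0<\rho<1$, whenever $\va_1,\dots,\va_k$ is part of a basis of $\ZZ[1/p]^d$. Then the set where $c_\va<\ve$ for some non-zero $\va\in\ZZ[1/p]^d$ has measure $O((\ve/\rho)^\beta)$, with a constant depending only on $C,\beta,d,p$.

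Put $T_i=(2^{|\vr|}p^{j+2v})^{1/d}2^{-r_i}$. Then $\prod T_i=p^{j+2v}$, and (\ref{erange}) gives $1\le T_i\le p^{j+v}$. Take
$$
h_\infty=\operatorname{diag}(T_i^{-1}),\qquad h_p(\omega)=\operatorname{diag}(p^{-j-v},p^{-v},1,\dots,1)J(\omega).
$$
The function $c_{\mathbf w}$ depends only on the $\ZZ[1/p]$-span of the $\va_i$. So we may assume that they are part of a basis of $\Gamma$.

The coordinates of $h_p\mathbf w$ lie in a fixed finite-dimensional space of power series convergent on $\ZZ_p$. By Weierstrass preparation, each non-zero element of this space agrees in absolute value with a polynomial. Its degree is the last index at which the coefficients of the series attain their largest absolute value. This index is locally constant and invariant under scaling, hence bounded. Polynomials of bounded degree are uniformly good \cite[Lemma~2.4]{KT}, and so are maxima of their absolute values. Thus the $c_{\mathbf w}$ are uniformly good.

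If $k=1$, then $\|h_\infty\mathbf w\|\ge p^{-j-v}$, and so $c_{\mathbf w}\ge|F_{\va_1}|_p$. If $k\ge2$, then $\|h_\infty\mathbf w\|\ge p^{-j-2v}$. The rows of the matrix $(J\va_1,\dots,J\va_k)$ generate $\ZZ_p^k$. Hence the largest $k\times k$ minor containing the first two rows has the same absolute value as the largest $2\times2$ minor of those rows. It follows that $c_{\mathbf w}\ge|F_{\va_1}F'_{\va_2}-F'_{\va_1}F_{\va_2}|_p$. Neither lower bound vanishes identically for any basis of $\Gamma_p$. These bases form a compact set, so $\sup c_{\mathbf w}\gg1$.

Finally, some non-zero $\va\in\Lambda_{j,v}$ has $c_\va\ll\kappa_\vr^{-1/d}$, and $K_\vr\ll\kappa_\vr^n$. The lemma follows with a smaller $\beta$.
\end{proof}

\begin{lemma}\label{Lline}
Let $v\ge0$, $k\ge1$, $v+k\le i$ and $j=i+k$. Let $D$ be a disc of level $i$.
\begin{itemize}
\item[(a)] For every box $B$,
\begin{align*}
\EE_D\,\nu(\Lambda_{j,v},B)&\le\sum_{w=0}^kp^{w-k}\nu(\Lambda_{i,v+w},B),\\
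\EE_D\,\nu(\Lambda^*_{j,v},B)&\le\sum_{w=0}^kp^{w-k}\nu(\Lambda^*_{i,v+k-w},B).
\end{align*}
\item[(b)] There is a sublattice $\Pi\subset\Lambda^*_{i,v+k}$ of index $p$ such that each $\xi\in\Lambda^*_{i,v+k}\setminus\Pi$ satisfies $\mu_D\{\xi\in\Lambda^*_{j,v}\}=p^{-k}$.
\item[(c)] If $k=1$, then $\EE_DY_{j,v}(B)=p^{-1}Y_{j-1,v}(B)$ on $D$.
\end{itemize}
\end{lemma}

\begin{proof}
Write $\omega=\omega_0+p^i\tau$ on $D$. For $\va\in\Lambda_{i,v}$ put $x=p^{-i-v}F_\va(\omega_0)$ and $y=p^{-v}F'_\va(\omega_0)$. The map $\va\mapsto(x,y)$ identifies $\Lambda_{i,v}/\Lambda_{i,v+k}$ with $(\ZZ/p^k\ZZ)^2$. As $2i\ge j+v$, Taylor's formula gives
$$
\Lambda_{j,v}(\omega)=\{\va\in\Lambda_{i,v}:x+\tau y\equiv0\bmod p^k\}.
$$
Let $p^w=\gcd(x,y,p^k)$. Then $\va\in\Lambda_{i,v+w}$, and the congruence holds for a proportion at most $p^{w-k}$ of the $\tau$. This gives the first inequality.

For $k=1$, the set $R_{j-1,v}$ consists of the $\va\in\Lambda_{i,v}$ with $p\nmid y$. It contains $R_{j,v}(\omega)$, and each of its elements lies in $R_{j,v}(\omega)$ for exactly one $\tau$ modulo $p$. This gives (c).

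Next, $\Lambda^*_{j,v}\subset\Lambda^*_{i,v+k}$. A vector $\xi\in\Lambda^*_{i,v+k}$ acts on $\Lambda_{i,v}$ by $\xi\cdot\va\equiv(x'x+y'y)/p^k\bmod1$ for unique residues $x',y'$. It lies in $\Lambda^*_{j,v}(\omega)$ exactly when $y'\equiv\tau x'\bmod p^k$. If $p^w=\gcd(x',y',p^k)$, then $\xi\in\Lambda^*_{i,v+k-w}$, and the second inequality follows as before. For (b), define $\Pi$ by $p\mid x'$.
\end{proof}

Let $\Omega_j$ be the union of the discs of level $j$ that meet $\Omega$. These sets decrease with $j$. On $\Omega_j$, the inequalities defining $\Omega$ hold for all levels from $j_0$ to $j$.

\begin{lemma}\label{Ltail}
Let $j\ge2j_0$, $0\le v\le j/2$, $\vr\ge\mathbf0$ and $2^{n|\vr|}\le p^{3j/4}$. Put $K=K_\vr(\Lambda_{j,v})$ and let $y>0$. For every disc $D$ of level $j-\lfloor j/4\rfloor$ that meets $\Omega$,
\begin{equation}\label{eloc}
\mu_D\{K\ge y\}\ll y^{-1}+p^{-j/10}y^{-1/2}.
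\end{equation}
Moreover,
\begin{equation}\label{etail}
\mu\{\omega\in\Omega_j:K\ge y\}\ll y^{-1}.
\end{equation}
\end{lemma}

\begin{proof}
If $K\ge y$, then $\Lambda_{j,v}$ has a non-zero point in the box of shape $\vr$ with $L=2/y$, or the same holds for its dual with the shape $-\vr$. Apply Lemma~\ref{Lline}(a) with $k=\lfloor j/4\rfloor$. In both sums the $w$th lattice has $L=2p^{k-2w}/y$, and its value of $K_{\pm\vr}$ is at most $p^{\eta j}$. By Lemma~\ref{Lcount} both means are
$$
\ll\sum_{w=0}^kp^{w-k}\Big(p^{k-2w}y^{-1}+\big(p^{k-2w+\eta j}y^{-1}\big)^{1/2}\Big)\ll y^{-1}+jp^{(\eta j-k)/2}y^{-1/2}.
$$
This gives (\ref{eloc}). The set in (\ref{etail}) is empty unless $y\le p^{\eta j}$, and then (\ref{eloc}) is $O(1/y)$. It remains to sum over $D$.
\end{proof}

\begin{lemma}\label{Lmart}
For $j$ in a finite set, let $\Delta_j$ have level $j$ and mean zero on each disc of level $j-1$. Let $\Delta_j^2\le s_j$, where $s_j$ has level $j-1$. Put $S=\sum s_j$ and $M=\max_J|\sum_{j\le J}\Delta_j|$, and let $z>0$.
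\begin{itemize}
\item[(a)] We have $\mu\{M>z\}\le2z^{-2}\int\min(S,z^2)\,d\mu$.
\item[(b)] If $\mu\{S>y\}\le U/y$ for all $y\ge W>0$, then
$$
\mu\{M>z\}\ll Uz^{-2}+\exp(-z^2/(8W)).
$$
\end{itemize}
\end{lemma}

\begin{proof}
The partial sum $S_j=\sum_{i\le j}s_i$ has level $j-1$. So selecting the terms $\Delta_j$ by a condition on $S_j$ leaves a martingale. Keep only the terms with $S_j\le z^2$. This changes nothing outside $\{S>z^2\}$, and Doob's inequality gives (a).

For (b) we may assume $z^2\ge W$. Let $M_J'$ be the partial sums of the terms with $S_j\le W$. By Hoeffding's lemma, $\exp(\theta M'_J-\theta^2\min(S_J,W)/2)$ is a supermartingale for real $\theta$. Hence $\max|M_J'|>z/2$ with probability at most $2\exp(-z^2/(8W))$. The sum of the squares of the other kept terms is at most $\min(S,z^2)\one_{S>W}$, whose second moment is $O(Uz^2)$. By the inequalities of Burkholder and Doob in $L^4$ \cite{HH}, their partial sums exceed $z/2$ in absolute value with probability $O(Uz^{-2})$.
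\end{proof}

\section{\bf Proof of Proposition~\ref{P1}}

We first prove a maximal inequality with a logarithmic loss. We then apply it to the square functions of our martingales to remove the loss. This requires boxes of general shape.

Let $B$ have shape $\vq\ge\mathbf0$ and let $L=L(\Lambda_{j,v},B)$. For $0\le l\le6$, call $(j,v,B)$ \emph{$l$-tame} if $j\ge2^{l+1}j_0$ and
$$
\max\Big(2v,\ n\log_p\big(2^{|\vq|}\max(1,L)^{2/3}\big)\Big)\le\Big(\frac34-\frac l{100}\Big)j.
$$
Suppose that $j$ is lowered and $v$ is raised, each by at most $\delta j$. Then the left side grows by at most $2n\delta j=j/200$, so an $l$-tame triple with $l\ge1$ becomes $(l-1)$-tame. For a $0$-tame triple, Lemma~\ref{Ltail} applies to every shape $\vq+\vr$ that occurs in Lemma~\ref{Ldisc}.

An \emph{$l$-tame family} $\B$ is a finite set of $l$-tame triples $(j,v,B_j)$ with distinct $j$ and a common $v$. Its \emph{weight} is $\sum L_j$, where $L_j=L(\Lambda_{j,v},B_j)$. Put $\Delta_{j,v}=Y_{j,v}-p^{-1}Y_{j-1,v}$. Let $\mathsf Z(\B)$, $\mathsf Y(\B)$ and $\mathsf D(\B)$ be the largest absolute values of the partial sums of
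$$
\sum_j\one_{\Omega_j}Z_{j,v}(B_j),\qquad\sum_j\one_{\Omega_j}Y_{j,v}(B_j),\qquad\sum_j\one_{\Omega_{j-1}}\Delta_{j,v}(B_j),
$$
respectively. Below, $U>0$ is any upper bound for the weight of $\B$.

\emph{Step 1: passage to martingales.} Let $\B$ be $l$-tame with $l\ge1$, and put $k_j=\lfloor\delta j\rfloor-1$. Then
\begin{align*}
Z_{j,v}&=\sum_{0\le k<k_j}Y_{j-k,v+k}+Z_{j-k_j,v+k_j},\\
Y_{j,v}&=\sum_{0\le k<k_j}p^{-k}\Delta_{j-k,v}+p^{-k_j}Y_{j-k_j,v}.
\end{align*}
By (\ref{ecrude}), on $\Omega_j$ both remainders at $B_j$ are $\ll(L_jp^{\eta j-k_j})^{1/2}\ll p^{-\delta j/4}\sqrt U$. Since the $\Omega_j$ decrease, it follows that
\begin{equation}\label{ered}
\begin{aligned}
\mathsf Z(\B)&\le\sum_{k\ge0}\mathsf Y(\B_k)+O(\sqrt U),\\
\mathsf Y(\B)&\le\sum_{k\ge0}p^{-k}\mathsf D(\B^k)+O(\sqrt U).
\end{aligned}
\end{equation}
Here $\B_k$ and $\B^k$ consist of the triples $(j-k,v+k,B_j)$ and $(j-k,v,B_j)$ with $k_j>k$. They are $(l-1)$-tame, with weights at most $p^{-k}U$ and $p^kU$.

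\emph{Step 2: the square function.} Let $\B$ be $1$-tame. By Lemma~\ref{Lline}(c), $\Delta_{j,v}=Y_{j,v}-\EE_DY_{j,v}$ on each disc $D$ of level $j-1$. Hence
$$
|\Delta_{j,v}|\le2\max_D\big(|Z_{j,v}|+|Z_{j-1,v+1}|\big).
$$
Both lattices here have index at most $p^2$ in $\Lambda_{j-1,v}$, which is constant on $D$. Passing from $\Lambda_{j-1,v}$ to such a sublattice does not increase $L$ or $L\kappa$, and it multiplies $\kappa^*$ by a bounded factor.

Let $\vq_j$ be the shape of $B_j$ and let $L'_j=pL_j$. Put
$$
x_{j,\vr}=\one_{\Omega_{j-1}}L'_j\,\kappa_{\vq_j+\vr}(\Lambda_{j-1,v})\qquad\text{if }2^{|\vr|}\le\max(1,L'_j)^{2/3},
$$
and $x_{j,\vr}=0$ for the other $\vr\ge\mathbf0$. By (\ref{etail}),
\begin{equation}\label{ex}
\mu\{x_{j,\vr}\ge u\}\ll L_j/u\qquad(u>0).
\end{equation}
For the same shapes and any fixed $c$, (\ref{etail}) also shows that the integral of $\chi_y(c\kappa^*_{\vq_j+\vr}(\Lambda_{j-1,v}))$ over $\Omega_{j-1}$ is bounded uniformly in $y$. So (\ref{edisc}) allows us to apply Lemma~\ref{Lmart} to $\mathsf D(\B)$ with
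\begin{equation}\label{eS}
S\ll G+\sum_{\vr\ge\mathbf0}2^{-|\vr|/2}\Sigma_\vr,\qquad\Sigma_\vr=\sum_j\phi(x_{j,\vr}),
\end{equation}
where $G\ge0$ and $\int G\,d\mu\ll U$.

\emph{Step 3: a bound with a logarithmic loss.} By (\ref{ex}), we have $\int\min(\phi(x_{j,\vr}),u)\,d\mu\ll L_j\log(2+u)$. Take $u=2^{|\vr|}z^2$. Then (\ref{eS}) and Lemma~\ref{Lmart}(a) give
\begin{equation}\label{eweak}
\mu\{\mathsf X(\B)>z\}\ll Uz^{-2}\log(2+z)\qquad(z>0)
\end{equation}
for $\mathsf X=\mathsf D$ and $1$-tame $\B$.

The inequality (\ref{eweak}) is trivial for $z\ll\sqrt U$, so the terms $O(\sqrt U)$ in (\ref{ered}) may be ignored. The events $\mathsf D(\B^k)>zp^{3k/4}$ have measure $O(Uz^{-2}p^{-k/2}\log(2+zp^k))$. Summing over $k$ gives (\ref{eweak}) for $\mathsf X=\mathsf Y$ and $2$-tame $\B$. In the same way the events $\mathsf Y(\B_k)>zp^{-k/4}$ give it for $\mathsf X=\mathsf Z$ and $3$-tame $\B$.

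\emph{Step 4: removal of the loss.} Let $\B$ be $4$-tame. Fix $\vr$ and $y\ge U\log(U+20)$. For a power of two $u$ with $1\le u\le y$, let $C(u)$ be the number of $j$ with $x_{j,\vr}\ge u$.

There are $O(U/u)$ indices with $L'_j>u$. For each other index with $2^{|\vr|}\le\max(1,L'_j)^{2/3}$, let $B'_j$ be the box of shape $\vq_j+\vr$ with $L(\Lambda_{j-1,v},B'_j)=L'_j/u\le1$. The triples $(j-1,v,B'_j)$ form a $3$-tame family $\B(u)$ of weight at most $pU/u$. If $x_{j,\vr}\ge u$, then $\omega\in\Omega_{j-1}$ and $\nu(\Lambda_{j-1,v},B'_j)\ge1$. Therefore
$$
C(u)\le\mathsf Z(\B(u))+O(U/u).
$$
By (\ref{eweak}),
$$
\mu\{\mathsf Z(\B(u))>(y/u)^{3/4}\}\ll\frac Uy\Big(\frac uy\Big)^{1/2}\log\Big(2+\frac yu\Big).
$$
The sum of these measures over $u$ is $O(U/y)$. By (\ref{ex}), so is the measure of the set where some $x_{j,\vr}$ exceeds $y$. Outside all these sets,
$$
\Sigma_\vr\le\sum_u2uC(u)\ll U\log(2+y)+\sum_uu^{1/4}y^{3/4}\ll y.
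$$
Apply this with $2^{|\vr|/4}y$ in place of $y$ and sum over $\vr$. With (\ref{eS}) we obtain $\mu\{S>y\}\ll U/y$ for all $y\ge W$, where $W\asymp U\log(U+20)$. Lemma~\ref{Lmart}(b) now gives
$$
\mu\{\mathsf D(\B)>\lambda\sqrt U\}\ll\lambda^{-2}+\exp\big(-c\lambda^2/\log(U+20)\big)
$$
with $c>0$. This is $O(\lambda^{-2})$ once $\lambda^2$ exceeds a suitable multiple of $\mathcal L(U)$.

Apply the last bound to $\B^k$ with $p^{k/4}\lambda$ and $p^kU$ in place of $\lambda$ and $U$. This is allowed, after increasing the multiple, because $\mathcal L(p^kU)\ll p^{k/2}\mathcal L(U)$. By (\ref{ered}), the same bound holds for $\mathsf Y$ on $5$-tame families. Applying that to $\B_k$ with $p^{k/4}\lambda$ and $p^{-k}U$ gives it for $\mathsf Z$ on $6$-tame families.

\emph{Step 5: conclusion.} In Proposition~\ref{P1} we have $2v\le2j/3$ and $L_j\le C^dp^{j/n}$. As $2/3<0.69$, the triples $(j,v,[-t_j,t_j]^d)$ are $6$-tame if $j_1$ is large. Since $\Omega\subset\Omega_j$, Step~4 bounds the first term of $X^*$. For the second term, the right side of (\ref{ecrude}) increases with $t$. So (\ref{etail}) gives
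$$
\mu\Big\{\omega\in\Omega:\sup_{t\le t_j}|X_{j,v}(t)|>z\Big\}\ll L_jz^{-2}.
$$
We take $z=\lambda\sqrt U/2$ and sum over $j$.\qed

\section{\bf Proof of Proposition~\ref{P2}}

By (\ref{egn}), $1+\nu(\Lambda_{j,0},B)\gg L^{1-1/d}\kappa^*_{\mathbf0}(\Lambda_{j,0})^{1/d}$. Let $B'$ be the cube with $L(\Lambda^*_{j,0},B')=1/y$, and put $\nu^*=\nu(\Lambda^*_{j,0},B')$. It suffices to show that $\mu_D\{\nu^*\ge1\}\gg1/y$.

Put $k=\lfloor j/4\rfloor$ and $i=j-k$. We have $L(\Lambda^*_{i,k},B')=p^k/y\ge p^{3j/20-1}$, while $K_{\mathbf0}(\Lambda_{i,k})\le p^{\eta j}$. Hence $\Lambda^*_{i,k}$ and the sublattice $\Pi$ of Lemma~\ref{Lline}(b) have bases whose lengths are $o(1)$ times the side of $B'$, as $j\to\infty$. So $B'$ contains $(1+o(1))(1-1/p)2^dp^k/y$ points of $\Lambda^*_{i,k}\setminus\Pi$. It follows that $\EE_D\nu^*\ge1/y$ for large $j$.

Put $K=K_{\mathbf0}(\Lambda_{j,0})$. Lemma~\ref{Lcount} gives $\nu^*\ll(K/y)^{1/2}$. Also $\log K\ll j$, because $\Lambda_{j,0}\subset\ZZ^d$. Summing (\ref{eloc}) over dyadic ranges of $K$, we obtain for $M\ge1$
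$$
\EE_D\big(\nu^*\one_{K>My}\big)\ll y^{-1}\big(M^{-1/2}+jp^{-j/20}\big).
$$
For a large constant $M$ and large $j$ this is at most $1/(2y)$. Where $K\le My$ we have $\nu^*\ll1$. Hence $\mu_D\{\nu^*\ge1\}\gg1/y$.\qed

\section{\bf Proof of Proposition~\ref{P3}}

After passing to a subset of $A$ and changing $M_0$, we may assume $A=h_0+pA'$ with $0\le h_0<p$ and $A'\subset\ZZ$. Consider the integer polynomials $Q=a_nx^n+\dots+a_0$ with $a_n\in A'$ and $|a_i|\le H/(2p)$ for $i<n$. It suffices to show that their values at $\omega$ cover all residues modulo $p^l$, for $\omega$ outside a set of measure $\ve$.

Indeed, choose $P_0=h_0x^n+b_1x+b_0$ with $0\le b_0,b_1<p$ such that $P_0(\omega)\equiv0$ and $P_0'(\omega)\equiv1\bmod p$. Choose $Q$ with $Q(\omega)\equiv-P_0(\omega)/p\bmod p^l$. Then $P_0+pQ$ has its height in $A$, and by Hensel's lemma it has a root in $\omega+p^l\ZZ_p$.

Fix a smooth function $w\ge0$ on $\RR^n$, not identically zero, supported where $\|x\|\le1/(2p)$. Put
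$$
W(\xi')=\frac{\sum_{\va\in\ZZ^n}w(\va/H)e^{2\pi\mathrm i\,\va\cdot\xi'}}{\sum_{\va\in\ZZ^n}w(\va/H)},\qquad S(x)=\sum_{h\in A'}e^{2\pi\mathrm ihx}.
$$
By Poisson summation, $|W(\xi')|\ll(1+H\operatorname{dist}(\xi',\ZZ^n))^{-2n}$. Let $X_j(\omega)$ be the sum of $|W(\xi')S(\xi_n)|$ over the points
\begin{equation}\label{exi}
(\xi',\xi_n)=sp^{-j}(1,\omega,\dots,\omega^n)\in\RR^d/\ZZ^d,\qquad s\in(\ZZ/p^j\ZZ)^\times,
\end{equation}
where $\omega$ is read modulo $p^j$. By orthogonality of characters, all residues are covered if $\sum_{j=1}^lX_j<|A|$.

Let $M$ be large, with $M_0$ much larger. Let $j_*\ge1$ be the largest integer with $p^{j_*}\le H^n/M$. The points $\xi'$ with $1\le j\le j_*$ are distinct non-zero classes in the dual of the lattice $\Lambda_{j_*,0}$ for polynomials of degree at most $n-1$. By Lemma~\ref{LKT} in that degree, this lattice has $\kappa^*_{\mathbf0}\le M^{1/2}$ outside a set whose measure tends to $0$ as $M\to\infty$. The points of the dual are then $M^{1/(2n)}/H$-separated. Hence $\sum_{j\le j_*}X_j\ll|A|/M$.

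Now let $j_*<j\le l$, $k=\lfloor j/2\rfloor$ and $i=j-k$, and return to degree $n$. Discard the discs of level $i$ on which $K_{\mathbf0}(\Lambda_{i,k})>Mp^{l-j}$. By Lemma~\ref{LKT} their total measure, over all $j$, is $O(M^{-\beta})$. Let $D$ be one of the remaining discs. As $n\ge2$, we have $p^{j+k}H^{-d}\gg M^{-3/2}$. So Lemma~\ref{Lcount} shows that any cube of side $1/H$ contains
$$
O\big(M^2p^{(l-j)/2}p^{j+k}H^{-d}\big)
$$
points of $\Lambda^*_{i,k}$. The point (\ref{exi}) belongs to $\Lambda^*_{j,0}(\omega)$ and has $x'=s$ in the proof of Lemma~\ref{Lline}. It therefore lies in $\Lambda^*_{i,k}\setminus\Pi$, and it occurs for a proportion at most $p^{-k}$ of the $\omega\in D$.

Cut $\RR^d/\ZZ^d$ into cubes of side $1/H$. By the large sieve inequality, the maxima of $|S|^2$ on the $H$ intervals of length $1/H$ sum to $O(H|A|)$. Hence the maxima of $|WS|$ on the cubes sum to $O(H|A|^{1/2})$. It follows that
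$$
\EE_DX_j\ll M^2p^{(l+j)/2}H^{-n}|A|^{1/2}\le p^{(j-l)/2}M^2|A|/M_0.
$$
By Markov's inequality, $\sum_{j_*<j\le l}X_j<|A|/2$ outside a further set of measure $O(M^2/M_0)$. Choosing first $M$ and then $M_0$ large enough proves the proposition.\qed

\end{document}
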